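\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}
\newcommand{\Pm}{\operatorname{pm}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The error term in the matching entropy of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ab\'ert, Csikv\'ari, Frenkel and Kun proved that the perfect matching entropy of $d$--regular bipartite graphs of essentially large girth tends to the exponent in Schrijver's bound. We determine the error term for every $d$--regular bipartite graph, up to a power of its logarithm. It is $(d-1)^{-\hat g/2+O(\ln\hat g)}$, where the \emph{effective girth} $\hat g$ is read off from the cycle counts and is at least the girth. In particular, essentially large girth is also necessary for the convergence.

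The upper bound holds for all $d$--regular graphs, uniformly in the monomer weight. For non-bipartite graphs on $n$ vertices whose odd cuts have at least $d$ edges, we bound the error in both directions, at the cost of a factor $\ln^3n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which the matching entropy and the perfect matching entropy of a regular graph approach their values on the regular tree.

Graphs are finite and simple, and $d\ge3$ is fixed. We write $v(G)$, $c_k(G)$ and $\Pm(G)$ for the number of vertices, $k$--cycles and perfect matchings of $G$. A \emph{hole} of a matching $M$ is a vertex not covered by $M$, and $h(M)$ is the number of holes. Put
\[
Z(G,t)=\sum_M t^{h(M)}\qquad(t\ge0).
\]
Thus $Z(G,1)$ counts all matchings, and $Z(G,0)=\Pm(G)$. Let $r=r(t)$ be the positive root of $(d-1)r^2+tr=1$. For $d$--regular $G$, set
\[
f(t)=-\ln r-\frac{d-2}2\ln(1+r^2),\qquad \Delta(G,t)=\frac{\ln Z(G,t)}{v(G)}-f(t).
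\]
In particular,
\[
\Delta(G,0)=\frac{\ln\Pm(G)}{v(G)}-\frac12\ln\frac{(d-1)^{d-1}}{d^{d-2}}.
\]
A theorem of A.\ Schrijver \cite{S} says that $\Delta(G,0)\ge0$ if $G$ is bipartite.

\subsection{Graphs with essentially large girth}

A sequence $(G_i)$ has \emph{essentially large girth} if $c_k(G_i)=o(v(G_i))$ for each $k$. The main result of \cite{ACFK} reads as follows.

\begin{Th}[Ab\'ert, Csikv\'ari, Frenkel and Kun]\label{old}
Let $(G_i)$ be a sequence of $d$--regular graphs of essentially large girth. Then $\Delta(G_i,1)\to0$ and $\limsup\Delta(G_i,0)\le0$. If the graphs are bipartite, then $\Delta(G_i,0)\to0$.
\end{Th}

The best rate for perfect matchings that we know in the literature comes from a recent theorem of D.\ Dong and V.\ Jain \cite{DJ} on permanents of nonnegative matrices. For regular graphs it gives the following.

\begin{Th}[Dong and Jain]\label{dj}
If $G$ is a $d$--regular bipartite graph of girth $g$, then $\Delta(G,0)\le(\ln2)/g$.
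\end{Th}

In the other direction, P.\ Csikv\'ari \cite{C1} showed that a short cycle in a vertex-transitive bipartite graph keeps $\Delta(G,0)$ away from zero. For non-bipartite graphs, F.\ Ebrahimnejad, A.\ Nagda and S.\ Oveis Gharan \cite{ENO} proved lower bounds under strong spectral expansion. The entropy bound of \cite{OA} needs no expansion, but allows an error of constant order per vertex.

\subsection{The error term}

\begin{Def}
The \emph{effective girth} of a $d$--regular graph $G$ is the least even integer $\hat g$ such that
\[
\frac1{v(G)}\sum_{k\le\hat g}\frac{c_k(G)}{(d-1)^k}\ge(d-1)^{-\hat g/2}.
\]
\end{Def}

Clearly $\hat g$ is at least the girth, and a sequence has essentially large girth if and only if $\hat g\to\infty$. A \emph{$d$--graph} is a $d$--regular graph in which at least $d$ edges leave every vertex set of odd size. For example, the $3$--graphs are the bridgeless cubic graphs. Our main result is this.

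\begin{Th}\label{main}
There is a constant $A=A(d)$ with the following property. Let $G$ be a $d$--regular graph of effective girth $\hat g$, and put $\eps=(d-1)^{-\hat g/2}$.
\begin{itemize}
\item[(a)] For every $t>0$,
\[
-\hat g^A\eps\ln(2+1/t)\le\Delta(G,t)\le\hat g^A\eps.
\]
\item[(b)] For perfect matchings, $\Delta(G,0)\le\hat g^A\eps$.
\item[(c)] If $G$ is bipartite, then $\Delta(G,0)\ge\eps/(A\hat g^3)$.
\item[(d)] If $G$ is a $d$--graph, then $\Delta(G,0)\ge-\hat g^A\eps\ln^3v(G)$.
\end{itemize}
\end{Th}

By (b) and (c), every $d$--regular bipartite graph satisfies
\[
\Delta(G,0)=(d-1)^{-\hat g/2+O(\ln\hat g)}.
\]
So a bipartite sequence attains Schrijver's exponent if and only if it has essentially large girth. This answers \cite[Problem 7.1]{ACFK}.

After enlarging $A$, we may replace $\hat g$ by the girth $g$ in (a), (b) and (d). Thus the bound of Theorem~\ref{dj} improves to $g^A(d-1)^{-g/2}$. On the other hand, (c) and Lemma~\ref{walks}(c) below give $\Delta(G,0)\ge v(G)^{-1-o(1)}$ for bipartite $G$. Hence the constant $1/2$ in the exponent cannot be increased without improving the Moore bound by an exponential factor.

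Part (d) gives $|\Delta(G,0)|\le(d-1)^{-(1/2-o(1))\hat g}$ for $d$--graphs with $\hat g/\ln\ln v(G)\to\infty$. We have not been able to remove the factor $\ln^3v(G)$.

\subsection{Structure of the paper}

Section~\ref{prelim} collects estimates on walks. In Section~\ref{small} we show that for small $t$, a random matching has almost as many holes as on the tree, unless it nearly alternates along many short cycles. The proof switches along alternating paths, a classical tool \cite{JS}. In Section~\ref{large} we treat larger $t$ by correlation decay, in the spirit of \cite{BGKNT}. In Section~\ref{upper} we join the two ranges and obtain the upper bounds.

Section~\ref{nonbip} contains the lower bounds in (a) and (d). It uses a quantitative relative of a theorem of J.\ Kahn and P.\ M.\ Kayll \cite{KK}. In Section~\ref{bip} we prove (c), starting from an identity of O.\ Heilmann and E.\ Lieb, as Csikv\'ari \cite{C1} did. Section~\ref{open} lists open problems. The weight $(d-1)^{-k}$ of a $k$--cycle is the one it has in the loop expansion of the permanent \cite{WC}, although we do not use that expansion.

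\section{Walks and loops}\label{prelim}

\noindent\textbf{Notation.} From now on, $G$ is $d$--regular and
\[
n=v(G),\qquad q=d-1,\qquad \ell=\hat g/2\ge2,\qquad \eps=q^{-\ell}.
\]
Implied constants depend only on $d$. We write $X\lesssim Y$ if $X\le\ell^{O(1)}Y$, and $X=\tO(Y)$ if $|X|\lesssim Y$. The set of edges leaving $W$ is $\partial W$. For $t>0$ put
\[
\alpha=tr,\qquad\beta=qr^2=1-\alpha,\qquad p=\frac{tr}{1+r^2},\qquad x=\frac{r^2}{1+r^2}.
\]
Then $r\le q^{-1/2}$, and $r$ is bounded away from zero for $t\le1$. Direct calculation gives
\begin{equation}\label{tree}
\begin{gathered}
p=tf'(t)=\frac t{t+dr}=1-dx,\qquad \frac1x=d+\frac tr,\\
\Big(\frac d\alpha-1\Big)p=q,\qquad x=x^2+\Big(\frac pt\Big)^2.
\end{gathered}
\end{equation}
The \emph{$t$--random matching} of a graph equals $M$ with probability proportional to $t^{h(M)}$.

\subsection{Non-backtracking walks}

Call a nonempty set $W\subseteq V(G)$ a \emph{trap} if $|\partial W|\le|W|/\ell$.

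\begin{Lemma}\label{walks}
\begin{itemize}
\item[(a)] For all $k$ we have $kc_kq^{-k}=O(\ell^2\eps n)$.
\item[(b)] A uniform random non-backtracking walk with $k$ edges repeats a vertex with probability $\pi_k=O(k^2\ell^2\eps)$.
\item[(c)] A family of disjoint traps has $O(\ell^2\eps n)$ members. As $V(G)$ is a trap, $1\lesssim\eps n$.
\end{itemize}
\end{Lemma}

\begin{proof}
A union bound gives $\pi_k\le k\sum_{j\le k}2jc_j/(dnq^{j-1})$. So (a) implies (b). By the minimality of $\hat g$, it also gives $\pi_{2\ell-2}=O(\ell^2\eps)$.

Let $\mathsf P$ be the doubly stochastic transition matrix of the walk on directed edges, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Continue a uniform directed edge in two independent ways. Then $\|\mathsf P^{\ell-1}\|^2/(dn)$ is the probability that the two walks are at the same edge after $\ell-1$ steps. With probability $q^{1-\ell}$ they never separate. Given that they first separate at a certain step, their remaining parts together form a uniform non-backtracking walk with at most $2\ell-2$ edges. Hence
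\[
\|\mathsf P^{\ell-1}\|^2\le dn(q^{1-\ell}+\pi_{2\ell-2})=O(\ell^2\eps n).
\]
Part (a) is clear for $k\le2\ell-2$. For larger $k$, we have $2kc_kq^{-k}\le\operatorname{tr}\mathsf P^k\le\|\mathsf P^{\ell-1}\|^2$.

For a trap $W$, consider the principal submatrix of $\mathsf P^{\ell-1}$ on the $d|W|$ edges with tail in $W$. Its entries sum to at least $d|W|-\ell|\partial W|\ge d|W|/2$, so their squares sum to at least $1/4$. This proves (c).
\end{proof}

\subsection{The bipartite double cover}

Let $K=G\times K_2$, and let $\bar u$ be the other vertex of $K$ with the same projection to $G$ as $u$. View the edge $(i,1)(j,2)$ of $K$ as an arc from $i$ to $j$. A matching $M$ of $K$ then becomes a system of disjoint directed paths and cycles in $G$. Let $\cyc(M)$ be the number of its cycles of length at least $3$, and let $N(M)$ be their total length.

A nontrivial path, or an even cycle of length at least $4$, has two orientations and two proper edge $2$--colorings. As in \cite{AF}, this gives a bijection from the matchings of $K$ without odd cycles to the ordered pairs of matchings of $G$. It preserves the underlying multiset of edges of $G$. In particular,
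\begin{equation}\label{cover}
\Delta(G,t)\le\Delta(K,t).
\end{equation}
We shall use two extensions of Schrijver's theorem, valid for all regular bipartite graphs. By L.\ Gurvits \cite{Gu} and Csikv\'ari \cite{C2},
\begin{equation}\label{lmc}
\Delta(K,t)\ge0\qquad(t\ge0).
\end{equation}
By Gurvits's bound \cite{Gu} in terms of the Bethe permanent, for all positive edge weights,
\begin{equation}\label{bethe}
\sum_{M\text{ perfect}}\ \prod_{e\in M}w_e\ge e^{2nf(0)}\prod_{e\in E(K)}w_e^{1/d}.
\end{equation}

\subsection{Alternating walks}

\begin{Def}
Let $C$ be a cycle of $G$ of length at most $20\ell$. Choose at most five vertex-disjoint subpaths of $C$, each of even order, which together miss at most $20$ vertices of $C$. Lift each of them to $K$, and let $F$ be the union of the perfect matchings of the lifts. We call $(C,F)$ a \emph{loop}. For a matching $M$ of $K$, put
\[
L(M)=\sum_{(C,F):\,F\subseteq M}q^{-|C|/2}.
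\]
\end{Def}

Fix $S\subseteq V(K)$ and a matching $M$ of $K-S$. The \emph{alternating walk} from $u_0\in V(K)$ is the sequence $u_0,v_0,u_1,v_1,\dots$, where $v_i$ is the partner of $u_i$, and $u_{i+1}$ is a uniform neighbor of $v_i$ in $K$ other than $u_i$. It ends at $v_\ell$, or earlier if some $u_i$ has no partner. It is non-backtracking.

The \emph{experiment} at an edge $e$ of $G$ is the following. Run independent alternating walks from the four vertices above the ends of $e$. Then choose a uniform directed edge of $K$ with tail on one of these walks, and run a fifth alternating walk from its head. Project all this to $G$ and add $e$. If the resulting connected graph is not a tree, we say that the experiment \emph{closes a cycle}. The preimage of a tree consists of two disjoint copies of it, so we have:
\begin{itemize}
\item[($*$)] If no cycle is closed, then all non-backtracking walks along explored edges are paths. Two of them are disjoint if they start at different vertices above the ends of $e$ and neither begins with an edge above $e$.
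\end{itemize}

\begin{Lemma}\label{experiment}
We have
\[
\sum_e\PP(\text{a walk meets }S)\lesssim|S|,\qquad \sum_e\PP(\text{a cycle is closed})\lesssim L(M).
\]
\end{Lemma}

\begin{proof}
The transition matrix of $u_i\mapsto u_{i+1}$ has column sums at most $1$ at matched vertices. At the other vertices, where the walk ends, they are at most $d/q$. Hence, summed over $e$, the probability of visiting a given vertex is $\lesssim1$. This holds for the first four walks, and therefore also for the fifth. The first bound follows.

Reveal $e$ and then the rest of the experiment edge by edge, until the projection first contains a cycle $C$. Just before this, each walk projects to a path in a tree, and so meets $C$ in a subpath. These at most five subpaths miss at most four vertices of $C$. Shorten them so that they are disjoint, and then so that they begin and end with edges of $M$. We get a loop $(C,F)$ with $F\subseteq M$.

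Given the loop, there are $\ell^{O(1)}$ ways to specify the subpaths and the walks, times and directions in which they are traversed. Once the earliest subpath is reached, at least $|F|-5\ge|C|/2-15$ further random choices are prescribed, each having probability $1/q$. Thus the loop contributes $\lesssim q^{-|C|/2}$.
\end{proof}

\section{Matchings with few holes}\label{small}

\begin{Prop}\label{holes}
There are constants $a,c>0$ such that the following holds with $\Lambda=\ell^a$. Let $0<t\le1/(20\ell)$, let $S\subseteq V(K)$, and let $M$ be the $t$--random matching of $K-S$.
\begin{itemize}
\item[(a)] We have $\E h\ge2pn-\Lambda(t|S|+\E L+\eps n)$.
\item[(b)] If $\bar S=S$, then $ct\,\E N$ may be added to the right hand side.
\end{itemize}
\end{Prop}

Throughout this section, put
\[
\gamma=\frac{\E h-2pn}{tx},\qquad R=|S|+\frac{\E L+\eps n}t.
\]
Let $h_u$ be the indicator that $u$ is a hole, with $h_u=0$ for $u\in S$. Let $\chi_{uv}$ be the indicator of $uv\in M$. Sums over $(u,v)$ run over the $2dn$ directed edges of $K$.

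\subsection{Creating a hole}

Let $u$ be matched, and let $0\le j\le\ell$. The \emph{push of depth $j$} at $u$ runs the alternating walk from $u$, stopping it with probability $\alpha$ at each $v_i$ with $i<j$, and surely at $v_j$. The push \emph{fails} if the walk meets $S$ or repeats a vertex. Otherwise the walk is a path $P$, and $M^*=M\triangle P$ is a matching in which $u$ is a hole.

To count the ways of undoing a push, we define functions $a_j(v;W)$ of $M$, where $W$ is a subset of the color class of $v$. If $v\in S\cup W$, put $a_j(v;W)=0$. Otherwise put $a_0(v;W)=h_v/\alpha$ and
\[
a_{j+1}(v;W)=
\begin{cases}
1&\text{if $v$ is a hole},\\
\alpha+r^2\sum_{w\sim v',\,w\ne v}a_j(w;W\cup\{v\})&\text{if }vv'\in M.
\end{cases}
\]
Write $a_j(v)=a_j(v;\emptyset)$ and $y_j(v)=a_j(v)-1$. Since $r^2=\beta/q$, the recursion averages along the alternating walk from $v$. By induction, $0\le a_j\le1/\alpha$, the function $a_j(v;W)$ decreases in $W$, and the following holds:
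\begin{itemize}
\item[($**$)] Switching $M$ along some paths changes $a_j(v)$ by at most $1/\alpha$ times the probability that the alternating walk from $v$ meets them.
\end{itemize}

\begin{Lemma}\label{push}
For every directed edge $(u,v)$ and every function $\phi$, the push of depth $j$ at $u$ satisfies
\[
\E\big[\chi_{uv}\phi(M^*);\ \text{it succeeds and avoids }W\big]=\frac rt\,\E\big[h_ua_j(v;W)\phi(M)\big].
\]
\end{Lemma}

\begin{proof}
Fix a matching $M'$ with a hole at $u$. The pushes that produce $M'$ correspond to paths $u=u_0,v=v_0,u_1,v_1,\dots$ in $K-S-W$ whose edges $v_iu_{i+1}$ are in $M'$. Such a path ends at a hole $v_i$ with $i<j$, or at $u_{i+1}$ with $i<j$, or at a hole $v_j$. Its probability, multiplied by $\PP(M)/\PP(M')$, is respectively
\[
r^{2i}\alpha t^{-2},\qquad r^{2i+2},\qquad r^{2j}t^{-2}.
\]
These are $r/t$ times $r^{2i}$, $r^{2i}\alpha$ and $r^{2j}/\alpha$, which are the terms in the expansion of $a_j(v;W)$.
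\end{proof}

\subsection{A sum of squares}

\begin{proof}[Proof of Proposition~\ref{holes}(a)]
For $j\le\ell$, define
\begin{align*}
V_j&=\sum_{(u,v)}\E[h_uy_j(v)],& U_j&=\sum_{(u,v)}\E[(1-\chi_{uv})y_j(v)],\\
Q_j&=\sum_{(u,v)}\E[h_uy_j(v)^2],& X_j&=\sum_{(u,v)}\ \sum_{w\sim u,\,w\ne v}\E[h_uy_j(v)y_j(w)].
\end{align*}
Let $T_j$ be the part of $U_j$ in which $u$ is matched, and let $J=\sum_{(u,v):\,u\in S}\E h_v$. We estimate these quantities in turn.

Lemma~\ref{push} with $\phi=1$, Lemma~\ref{experiment} and \eqref{tree} give
\begin{equation}\label{V}
V_j=\frac tr(2n-\E h)-d\,\E h+\tO(tR)=-t\gamma+\tO(tR).
\end{equation}

Next, $U_0=(d/\alpha-1)\E h-2qn-|S|\le qr\gamma$. If $v$ is unmatched, then $y_{j+1}(v)\le0$. If $vv'\in M$, then $y_{j+1}(v)\le r^2\sum_{w\sim v',w\ne v}y_j(w)$. Hence $U_{j+1}\le\beta T_j$. Splitting $U_j$ according to whether $u$ is matched, a hole, or in $S$, we get
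\[
T_j\le U_j-V_j+d|S|,\qquad T_0=U_0-V_0+d|S|-J/\alpha.
\]
As $qr+t=\beta/r+t=1/r$, induction yields
\[
T_j\le\gamma/r-\beta^jJ/\alpha+\tO(R).
\]

To bound $X_j$, write $y_j(v)=a_j(v)-1$ and apply Lemma~\ref{push} with $\phi=y_j(w)$. Since $\phi\ge-1$, a failed push costs at most $1$. By ($**$), replacing $\phi(M^*)$ by $\phi(M)$ costs at most $1/\alpha$ times the probability that the walks from $u$ and $w$ meet. By ($*$) and Lemma~\ref{experiment}, the total cost is $\tO(R)$. Therefore
\begin{equation}\label{X}
X_j\le\frac trT_j-qV_j+\tO(tR)\le(r^{-2}+q)t\gamma-q\beta^\ell J+\tO(tR).
\end{equation}

In $Q_{j+1}$, the terms with $v\in S$ sum to $J$, and holes $v$ contribute nothing. What remains is the sum of $r^4\E[h_u\chi_{vv'}\sigma_{vv'}^2]$ over all paths $uvv'$, where
\[
\sigma_{vv'}=\sum_{w\sim v',\,w\ne v}\big(a_j(w;\{v\})-1\big).
\]
Replacing the edge $vv'$ by $uv$ changes neither $\sigma_{vv'}$ nor the probability of the matching. So we may replace $h_u\chi_{vv'}$ by $h_{v'}\chi_{uv}$, whose sum over $u$ is at most $h_{v'}$. Also,
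\[
\sigma_{vv'}^2\le\Big(\sum_wy_j(w)\Big)^2+2q\sum_w\big(a_j(w)-a_j(w;\{v\})\big).
\]
By Lemma~\ref{push}, $\E[h_{v'}(a_j(w)-a_j(w;\{v\}))]$ is $t/r$ times the probability that $v'w\in M$ and the push at $v'$ succeeds and visits $v$. Such a push closes a cycle with the edge $vv'$. Expanding the square and summing over $v$ and $v'$, we obtain
\begin{equation}\label{Q}
Q_{j+1}\le J+r^4\big(qQ_j+(q-1)X_j\big)+\tO(tR).
\end{equation}

Substitute \eqref{X} into \eqref{Q}. The coefficient of $J$ becomes
\[
1-\frac{q-1}q\beta^{\ell+2}\le\frac1q+\frac1{10}.
\]
We have $qr^4\le1/q$. Moreover $Q_0=O(n)$, because $\E[h_uh_v]=t^2\E\chi_{uv}\le t^2$. Iterating, and using $q^{-\ell}Q_0=O(tR)$, we find
\[
Q_\ell\le bt\gamma+1.2J+\tO(tR)\qquad\text{with }0<b=O(1).
\]
On the other hand, $q\beta^\ell\ge1.9$. So \eqref{X} gives
\[
0\le\sum_u\E\Big[h_u\Big(\sum_{v\sim u}y_\ell(v)\Big)^2\Big]=Q_\ell+X_\ell\le(b+r^{-2}+q)t\gamma-0.7J+\tO(tR).
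\]
Thus $-\gamma\lesssim R$, which is (a). The same inequality bounds $J$, and hence
\begin{equation}\label{slack}
Q_\ell=O(t|\gamma|)+\tO(tR).\qedhere
\end{equation}
\end{proof}

\subsection{Directed cycles}

\begin{proof}[Proof of Proposition~\ref{holes}(b)]
Put $\av Y=Z(K-S-Y,t)/Z(K-S,t)$ if $Y\cap S=\emptyset$, and $\av Y=0$ otherwise. For each directed edge $(u,v)$ take $Y=\{u,\bar v\}$ and let $\mu=(p/t)^2$, or for each take $Y=\{u,v,\bar u,\bar v\}$ and let $\mu=x^2$. We claim that in both cases
\begin{equation}\label{decor}
\sum_{(u,v)}\av Y\ge2dn\mu-O(|\gamma|)-\tO(R).
\end{equation}

Let $I$ be the set of $z\in Y$ that have a partner $z'\notin Y$. Make independent pushes of depth $\ell$ at all $z\in I$, with paths $P_z$. We speak of \emph{joint success} if $Y\cap S=\emptyset$, all pushes succeed, and the paths are disjoint and meet $Y$ only where they start. In this case let $a_z^{**}>0$ be the value of $a_\ell(z')$ after switching along all the paths.

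Fix the state of $M$ on $Y$, that is, its holes and the partners of its other vertices. Suppose that it has $i$ holes. As in Lemma~\ref{push}, the probability of having this state and producing a given $M'$ is at most $\PP(M')\prod_{z\in I}(r/t)a_z^{**}$. The possible $M'$ have total probability at most $t^{|I|+i}\av Y$. The sum of $r^{|I|}t^i$ over all states is at most $(t+dr)^2$ in the first case, and $((t+qr)^2+1)^2$ in the second. Each of these equals $1/\mu$. Consequently
\[
\frac{\av Y}\mu\ge\E\Big[\prod_{z\in I}\frac1{a_z^{**}};\ \text{joint success}\Big]\ge\E\Big[1-\sum_{z\in I}(a_z^{**}-1);\ \text{joint success}\Big].
\]

Let $a_z^*$ be the value of $a_\ell(z')$ after switching along $P_z$ alone. The alternating walk from $z'$ in $M\triangle P_z$ first follows $P_z$. If it steps off to a vertex $w$, it continues as the walk from $w$ in $M$ until it meets $P_z$ again. Up to a factor $O(\ell)$ for the choice of that step, this is the fifth walk of the experiment. By ($*$), it can meet another path only if a cycle is closed. So, by ($**$) and Lemma~\ref{experiment}, replacing $a_z^{**}$ by $a_z^*$ costs $\tO(R)$ in total.

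Likewise, the total probability that joint success fails is $\tO(R)$. As $a_z^*\ge0$, each such failure costs at most $5$ in the next inequality. Every matched $z$ belongs to $I$ for the same number $m\in\{2d,4q\}$ of pairs $(u,v)$. Hence
\begin{align*}
\sum_{(u,v)}\frac{\av Y}\mu&\ge2dn-m\sum_z\E[a_z^*-1;\ z\text{ is matched and its push succeeds}]-\tO(R)\\
&=2dn-\frac{mr}t(Q_\ell+V_\ell)-\tO(R),
\end{align*}
by Lemma~\ref{push}. Now \eqref{V} and \eqref{slack} give \eqref{decor}.

Let $u=(i,1)$ and $v=(j,2)$ be adjacent and outside $S$. Then $\av{u,v}$ counts, with weights, the arc systems in which no arc leaves $i$ and no arc enters $j$. If the path starting at $j$ does not end at $i$, reverse it. Since $\bar S=S$, this is a weight-preserving bijection onto the systems counted by $\av{u,\bar v}$. If the path ends at $i$, the arc $ij$ completes a directed cycle. The cycles of length two account for $\av{u,v,\bar u,\bar v}$. The case $u=(i,2)$ is symmetric, so
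\[
2\E N=\sum_{(u,v)}\big(\av{u,v}-\av{u,\bar v}-\av{u,v,\bar u,\bar v}\big).
\]
Here $\sum\av{u,v}=2n-|S|-\E h\le2dnx-tx\gamma$. By \eqref{decor} and \eqref{tree}, the main terms cancel, and $\E N=O(|\gamma|)+\tO(R)$. Part (a) gives $|\gamma|\le\gamma+\tO(R)$, and (b) follows.
\end{proof}

\section{Matchings with many holes}\label{large}

\begin{Lemma}\label{decay}
Let $t>0$, and let $H$ be an induced subgraph of $G$ or $K$ that contains $v$ but not its neighbor $u$. Put $\rho=Z(H-v,t)/Z(H,t)$. Continue $u,v=v_0$ to a random non-backtracking walk in $G$ or $K$, and let $\tau$ be the largest $k$ for which $v_0,\dots,v_k$ is a path in $H$. Then
\[
\psi:=\max(\rho/r,r/\rho)-1=O(t^{-1}\E\beta^\tau).
\]
\end{Lemma}

\begin{proof}
We have $1/\rho=t+\sum_w\rho_w$, where $w$ runs over the neighbors of $v$ in $H$, and $\rho_w$ is the ratio for $w$ in $H-v$. Thus $\rho$ and $r$ both lie in $[t/(t^2+q),1/t]$, which gives $\psi=O(1/t)$. If $v$ has fewer than $q$ neighbors in $H$, then $\PP(\tau=0)\ge1/q$ and we are done. Otherwise
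\[
\frac r\rho=\alpha+\frac\beta q\sum_w\frac{\rho_w}r,\qquad\text{and by convexity}\qquad\frac\rho r\le\alpha+\frac\beta q\sum_w\frac r{\rho_w}.
\]
So $\psi\le(\beta/q)\sum_w\psi_w$, and induction on $v(H)$ applies with the same constant.
\end{proof}

Note that $\E\beta^\tau=\sum_{k\ge0}\alpha\beta^k\PP(\tau\le k)$, which Lemma~\ref{walks}(b) bounds on average. In the $t$--random matching of $K-S$, a vertex $u$ at distance at least two from $S$ has $\E h_u=t/(t+\sum_{v\sim u}\rho_v)$. Hence $|\E h_u-p|\le p\sum_{v\sim u}\psi_v$. Summation gives
\begin{equation}\label{density}
|\E h-2pn|=O\Big(|S|+\frac p{t\alpha^2}(\ell^2\eps n+|S|)\Big).
\end{equation}
For $S=\emptyset$, the same argument works in $G$. Since $\Delta\to0$ as $t\to\infty$, integrating against $\mathrm dt/t$ yields
\begin{equation}\label{larget}
|\Delta(G,t)|+|\Delta(K,t)|=O\big(\ell^2\eps(1+t^{-2})\big).
\end{equation}

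The point of the next lemma is the small coefficient of $|S|$.

\begin{Lemma}\label{loops}
Fix $b>0$, and let $M$ be the $t$--random matching of $K$ with $t=\ell^{-b}$. For every matching $F_0$ of $K$, with vertex set $S$, we have
\[
\E[L(M)\mid F_0\subseteq M]\le t|S|+\tO(\eps n).
\]
The implied exponent depends on $b$.
\end{Lemma}

\begin{proof}
Let $D$ be a positive integer. Call a vertex of $G$ \emph{bad} if its $D$--ball contains a cycle. The ball then contains a cycle of length at most $2D+1$. By Lemma~\ref{walks}(a), there are $O(q^{3D}\ell^2\eps n)$ bad vertices.

Describe a loop by a walk $w_0,\dots,w_k=w_0$ around $C$ and by a \emph{pattern}. The pattern records $k$, the subintervals of $\{0,\dots,k-1\}$ occupied by the subpaths, and the color class in which each lift starts. There are $\ell^{O(1)}$ patterns; fix one. For an occupied position $i$, let $z_i$ be the lift of $w_i$.

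Given $M$ and $w_0,\dots,w_i$, there are $O(q^{(k-i)/2})$ completions with $F\subseteq M$, because $M$ dictates every second step, with $O(1)$ exceptions. In particular, each bad $w_0$ contributes $O(1)$ to $L(M)$. Assume from now on that $w_0$ is not bad. Then $w_{k-D}$ determines the last $D$ steps. So for $i\le k-D$, there are only $O(q^{(k-i-D)/2})$ completions.

Let $\rho_i$ be the ratio of Lemma~\ref{decay} for $z_i$ in $K-S-\{z_j:j<i\}$. Call an occupied position $i$ \emph{irregular} if $z_i\in S$, or if it is not first in its subpath and $\rho_i>(1+1/\ell)r$. This depends only on $w_0,\dots,w_i$. Let $i$ be the first irregular position, with $i=k$ if there is none. The conditional probability that $M$ contains the edges of $F$ before position $i$ is a product of ratios $\rho_j\le1/t$, and it is $O(t^{-5}q^{-i/2})$.

It follows that the loops with $i>k-D$ contribute $O(t^{-5}q^{D/2}kc_kq^{-k})$ to the expectation. For each $i\le k-D$, the contribution is
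\[
O(t^{-5}q^{-D/2})\sum q^{-i},
\]
where the sum is over the paths $w_0,\dots,w_i$ whose last position is irregular. The paths with $z_i\in S$ give $O(|S|)$ to this sum. For the others $\ell\psi\ge1$, and we apply Lemma~\ref{decay}. If $\tau\le j$, then the continued walk $w_0,\dots,w_{i+j+1}$ repeats a vertex or meets the projection of $S$. By Lemma~\ref{walks}(b), the sum is $\lesssim t^{-3}(\eps n+|S|)$.

Altogether, the expectation is at most $\ell^{O(1)}t^{-8}(q^{3D}\eps n+q^{-D/2}|S|)$, with an exponent independent of $D$. Take $D$ to be a sufficiently large multiple of $\ln\ell$, rounded up.
\end{proof}

\section{The upper bounds}\label{upper}

For bounded $\ell$, parts (a), (b) and (d) of Theorem~\ref{main} hold trivially with a large $A$. Indeed, $t^n\le Z(G,t)\le(t+d)^n$, and a $d$--graph has a perfect matching. So in this section and the next, we assume that $\ell$ is large. With $\Lambda$ from Proposition~\ref{holes}, put
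\[
\lambda_0=2\Lambda\ln(1/\eps),\qquad t_0=\ell^{-b},
\]
where the constant $b$ is chosen so that $80\ell\lambda_0t_0\le1$. Then $\eps<t_0$. Summing over the matchings of $K$, define
\begin{align*}
\Phi(t,\lambda)&=\ln\sum_Mt^{h(M)}e^{\lambda L(M)}-2nf(t),\\
\Psi(t,\kappa)&=\ln\sum_Mt^{h(M)}e^{\kappa\cyc(M)}-2nf(t).
\end{align*}

\begin{Prop}\label{tilt}
There is a constant $b'$ such that, with $\kappa_0=\ell^{-b'}$,
\[
\Phi(t,\lambda_0)\lesssim\eps n\quad\text{and}\quad\Psi(t,\kappa_0)\lesssim\eps n\qquad(0\le t\le t_0).
\]
\end{Prop}

\begin{proof}
Both sums increase with $t$, and $f'\le1$. So we may assume $t\ge\eps$.

Let $0\le\lambda\le2\lambda_0$, and choose $M$ with probability proportional to $t^he^{\lambda L}$. Mark each loop $(C,F)$ with $F\subseteq M$ independently, with probability $1-\exp(-\lambda q^{-|C|/2})$. Let $F_0$ be the union of the marked matchings $F$, and let $S$ be its vertex set. Given the marks, $M\setminus F_0$ is the $t$--random matching of $K-S$. Moreover,
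\[
\E|S|\le20\ell\lambda\,\E L\le\E L/(2t_0).
\]
At $t=t_0$, Lemma~\ref{loops} gives $\E L\le\E L/2+\tO(\eps n)$. Since $\partial_\lambda\Phi=\E L$, this and \eqref{larget} show that $\Phi(t_0,2\lambda_0)\lesssim\eps n$. For $t\le t_0$, Proposition~\ref{holes}(a) gives
\[
t\,\partial_t\Phi=\E h-2pn\ge-2\Lambda\,\partial_\lambda\Phi-\Lambda\eps n.
\]
Integrate along the curve $(s,\lambda_0+2\Lambda\ln(s/t))$ for $t\le s\le t_0$, on which $\lambda\le2\lambda_0$. We get
\[
\Phi(t,\lambda_0)\le\Phi(t_0,2\lambda_0)+\lambda_0\eps n\lesssim\eps n.
\]

Now let $0\le\kappa\le2\kappa_0$, and choose $M$ with probability proportional to $t^he^{\kappa\cyc}$. Mark each directed cycle of length at least $3$ independently, with probability $1-e^{-\kappa}$. Let $S=\bar S$ be the set of vertices above the marked cycles. Given the marks, the unmarked part $M'$ is the $t$--random matching of $K-S$. We have $\E|S|\le2\kappa\,\E N(M)$ and $\E N(M')\ge\E N(M)/2$.

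At $t=t_0$, Proposition~\ref{holes}(b), \eqref{density} and Lemma~\ref{loops} give $\E N(M')\lesssim\eps n+\E|S|$. For large $b'$ it follows that $\partial_\kappa\Psi\le\E N(M)\lesssim\eps n$. Hence $\Psi(t_0,2\kappa_0)\lesssim\eps n$.

For $t\le t_0$ and large $b'$, the term $ct\,\E N(M')$ in Proposition~\ref{holes}(b) is at least $\Lambda t\,\E|S|$. Therefore $t\,\partial_t\Psi\ge-\Lambda(\E L+\eps n)$. Jensen's inequality and \eqref{lmc} give
\[
\lambda_0\E L-\kappa\,\E\cyc\le\Phi(t,\lambda_0)-\Psi(t,\kappa)\le\Phi(t,\lambda_0).
\]
Thus
\[
t\,\partial_t\Psi\ge-\frac{\kappa_0}{\ln(1/\eps)}\,\partial_\kappa\Psi-\tO(\eps n).
\]
Integration along $(s,\kappa_0+\kappa_0\ln(s/t)/\ln(1/\eps))$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}(a) and (b)]
For $t\ge t_0$, use \eqref{larget}. For $t\le t_0$, \eqref{cover} gives $2n\Delta(G,t)\le\Phi(t,0)\le\Phi(t,\lambda_0)\lesssim\eps n$.
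\end{proof}

\section{Lower bounds for non-bipartite graphs}\label{nonbip}

\subsection{Breaking the odd cycles}

Let $M$ be any random matching of $K$. Delete one arc from each odd cycle, and let $X$ be the set of deleted arcs. The bijection of Section~\ref{prelim} turns $M\setminus X$ into a pair $(M_1,M_2)$ of matchings of $G$. Write $\Ent$ for Shannon entropy. Comparing the law of $X$ with the weights $\eps^{|X|}$, whose sum is $(1+\eps)^{dn}$, gives $\Ent X\le\ln(1/\eps)\E|X|+d\eps n$. Consequently
\begin{equation}\label{split}
\Ent M_1+\Ent M_2\ge\Ent M-\tO(\E\cyc(M)+\eps n).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}(a)]
By \eqref{larget}, we may assume $t\le t_0$. Let $M$ be the $t$--random matching of $K$. Jensen's inequality and \eqref{lmc} give $\kappa_0\E\cyc\le\Psi(t,\kappa_0)$, so $\E\cyc\lesssim\eps n$. We have $\ln Z(G,t)\ge\Ent M_i+\E h(M_i)\ln t$, and $h(M_1)+h(M_2)=h(M)+2|X|$. By \eqref{split},
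\[
2\ln Z(G,t)\ge\ln Z(K,t)-\tO(\eps n)\ln(2+1/t).
\]
Now apply \eqref{lmc} again.
\end{proof}

\subsection{Filling the last holes}

Let $G$ be a $d$--graph. By J.\ Edmonds's theorem \cite{E}, the constant vector $\frac1d$ is a convex combination of perfect matchings. For $y$ in the matching polytope, let $\mathcal H(y)$ be the largest entropy of a random matching with edge probabilities $y$. We use the standard facts on maximum entropy distributions. The function $\mathcal H$ is concave and continuous. At an interior point, the maximizer has $\PP(M)\propto\prod_{e\in M}w_e$, and $\partial\mathcal H/\partial y_e=-\ln w_e$.

Kahn and Kayll \cite{KK} proved that the weights $w_e$ are bounded if $y$ lies in a shrunken copy of the polytope. We need an averaged bound that remains integrable up to the boundary.

\begin{Prop}\label{fill}
If $1/(2dn)\le z_e\le1/d$ for all $e$, then
\[
\mathcal H\big(\tfrac1d-z\big)-\mathcal H\big(\tfrac1d\big)\lesssim(\|z\|_1+\eps n)\ln^3n.
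\]
\end{Prop}

Fix $0<s\le1/2$, and let $M$ be the maximizer at the interior point $\frac1d-sz$. Every edge has probability at least $1/(2d)$. The vertex $v$ is a hole with probability $p_v=s\sum_{e\ni v}z_e\ge s/(2n)$. Put
\[
\omega_{uv}=w_{uv}p_up_v,\qquad\varphi(Y)=\frac{\PP(\text{all vertices of $Y$ are holes})}{\prod_{v\in Y}p_v}.
\]
Let $\dist$ be the shortest path distance for the edge lengths $1/\omega_e$. For a matching $F$ that avoids $Y$,
\begin{equation}\label{prob}
\PP(F\subseteq M,\ Y\text{ consists of holes})=\varphi(V(F)\cup Y)\prod_{e\in F}\omega_e\prod_{v\in Y}p_v.
\end{equation}
In particular, $\varphi(Y+u+v)\le\varphi(Y)/\omega_{uv}$ for an edge $uv$ that avoids $Y$.

\begin{Lemma}\label{move}
If $u\notin Y$ and $v\in Y$, then
\[
\varphi(Y+u)\le\dist(u,v)\Big(\varphi(Y)+\sum_{y\in Y}\varphi(Y-y)\Big).
\]
In particular, $\varphi(u,v)\le2\dist(u,v)$.
\end{Lemma}

\begin{proof}
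Let $\Sigma$ be the expression in parentheses, and let $a$ be a neighbor of $u$. If $a\in Y$, then $\varphi(Y+u)\le\Sigma/\omega_{ua}$. Otherwise, superpose a matching of $G-Y-u$ and a matching of $G-a$, and exchange them on the component of $a$. This component is a path starting at $a$, which avoids $Y+u$ or ends in it. The exchange is injective and preserves the product of the weights. Hence
\[
\varphi(Y+u)\le\varphi(Y+u+a)+\varphi(Y+a)+\sum_{y\in Y}\varphi(Y-y+u+a)\le\varphi(Y+a)+\Sigma/\omega_{ua}.
\]
Iterate along a shortest path from $u$ to $v$ until it first meets $Y$.
\end{proof}

Put $\Gamma=100d^3n^4/s$. For $i\ge1$, an \emph{$i$--cluster} is the vertex set of a nontrivial component of the graph formed by the edges with $\omega_e\ge\Gamma^i$. An edge leaving an $i$--cluster is \emph{light} if $\omega_e<\Gamma^{i-1}$.

\begin{Lemma}\label{cluster}
Let $B$ be an $i$--cluster. Then $\sum_{v\in B}p_v\le2$. At most $4d$ edges of $\partial B$ are light, and at least one is not light.
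\end{Lemma}

\begin{proof}
Let $\xi$ count the holes in $B$ together with the light edges of $\partial B$ that are in $M$. Distances between vertices of $B$ are at most $\delta=n\Gamma^{-i}$. Put $\eta=n/\Gamma$. Then $\delta\le\eta\le1$, and $\delta\omega_e\le\eta$ for light $e$.

Let $u,v\in B$ be distinct, and let $e=uu'$ and $e'=vv'$ denote disjoint light edges. By \eqref{prob} and Lemma~\ref{move},
\begin{align*}
\PP(u,v\text{ are holes})&\le2\delta\le2\eta,\\
\PP(e\in M,\ v\text{ is a hole})&\le\omega_e\delta\,(2\delta+2/\omega_e+2)\le6\eta,\\
\PP(e,e'\in M)&\le\omega_e\omega_{e'}\delta\cdot8(\delta+1/\omega_e+1/\omega_{e'})\le24\eta.
\end{align*}
In the last line we also used $\varphi(u',v,v')\le1/\omega_{e'}$. It follows that
\[
\E\,\xi(\xi-1)\le24\eta(d+1)^2n^2<s/(dn).
\]
So $\E\xi\le2$, which gives the first two claims.

Suppose that all edges of $\partial B$ are light. Let $\iota\in\{0,1\}$ be the parity of $|B|$, and let $z(B)$ be the sum of $z_e$ over the edges inside $B$. Then $\xi\equiv\iota\pmod2$, so $\xi\le\iota+\xi(\xi-1)$. But $G$ is a $d$--graph, so
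\[
\E\xi=|\partial B|/d+2s\,z(B)\ge\iota+s/(dn).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fill}]
For a $1$--cluster $B$, let $k=k(B)$ be maximal such that there is a chain $B=B_1\supseteq\dots\supseteq B_k$ with $B_i$ an $i$--cluster. By Lemma~\ref{cluster}, the layers $W_i=B_{i-1}\setminus B_i$ are nonempty, and $|\partial B_{i-1}\cap\partial B_i|\le4d$. Every other edge of these two boundaries meets $W_i$, so both have size at most $5d|W_i|$. Thus $W=W_{i-j}\cup\dots\cup W_{i+j}$ satisfies
\[
|\partial W|\le5d(|W_{i-j}|+|W_{i+j}|).
\]
Unless $W$ is a trap, its size therefore grows by a factor of at least $1+1/(5d\ell)$ from $j-1$ to $j$. So any $O(\ell\ln n)$ consecutive layers contain a trap, for a suitable implied constant.

Lemma~\ref{cluster} also gives $z(B)\le\min(1/s,n)$. The $1$--clusters are disjoint, so Lemma~\ref{walks}(c) yields
\[
\sum_Bk(B)z(B)\lesssim\big(\|z\|_1+\min(1/s,n)\,\eps n\big)\ln n.
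\]
An edge inside $B$ has $\ln w_e\le(k(B)+3)\ln\Gamma$, and an edge inside no $1$--cluster has $\ln w_e\le3\ln\Gamma$. Hence
\[
\frac{\mathrm d}{\mathrm ds}\mathcal H\big(\tfrac1d-sz\big)=\sum_ez_e\ln w_e\lesssim\big(\|z\|_1+\min(1/s,n)\,\eps n\big)\ln n\,\ln\frac ns.
\]
Integrate over $(0,1/2]$. By concavity, the increment on $[0,1]$ is at most twice that on $[0,1/2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
By convex duality, \eqref{bethe} says that $K$ has a random perfect matching $M$ with all edge probabilities $1/d$ and $\Ent M\ge2nf(0)$. Since
\[
\Ent M+\kappa_0\E\cyc(M)\le2nf(0)+\Psi(0,\kappa_0),
\]
Proposition~\ref{tilt} gives $\E\cyc(M)\lesssim\eps n$.

Choose one of $M_1$ and $M_2$ uniformly. Its edge probabilities are $\frac1d-z$, where $z\ge0$ and $\|z\|_1=\E|X|/2\lesssim\eps n$. By \eqref{split}, $\mathcal H(\frac1d-z)\ge nf(0)-\tO(\eps n)$. Replace each $z_e$ by $(1-1/n)z_e+1/(2dn)$. By concavity, this loses only $O(1)\lesssim\eps n$ in entropy. As $\ln\Pm(G)\ge\mathcal H(\frac1d)$, Proposition~\ref{fill} completes the proof.
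\end{proof}

\section{Short cycles in bipartite graphs}\label{bip}

In this section the holes have individual weights $t_v>0$, and
\[
Z_H=\sum_M\prod_{v\text{ hole}}t_v.
\]
For distinct vertices $u,v$ of $H$, the identity of Heilmann and Lieb \cite{HL} states that
\begin{equation}\label{hl}
Z_{H-u}Z_{H-v}-Z_HZ_{H-u-v}=\sum_P(-1)^{e(P)}Z_{H-P}^2,
\end{equation}
where $P$ runs over the paths from $u$ to $v$, and $e(P)$ is the number of edges of $P$.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Here $p\in[0,1]$ is a free variable, and $x=(1-p)/d$. Let $\eta(p)$ be the largest entropy of a random matching of $G$ in which each vertex is a hole with probability $p$. Then $\eta(0)=\ln\Pm(G)$ and $\eta(1)=0$. For $0<p<1$, the constant vector $x$ is interior to the matching polytope. So the maximizer is given by some weights $t_v$, and $\eta'(p)=-\sum_v\ln t_v$.

Put $\av Y=Z_{G-Y}/Z_G$. Then $t_v\av v=p$, and the edge probabilities $x_e=\av e$ have average $x$. For a path $Q$, put $E_Q=\sum_{C\supseteq Q}\av C^2$, the sum being over cycles. For an edge $e=uv$, \eqref{hl} reads
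\begin{equation}\label{edge}
\av u\av v=x_e(1-x_e)-E_e.
\end{equation}
Since $f(0)=\int_0^1\big(\ln p-\frac12\ln(x(1-x))\big)\,\mathrm dp$, we obtain
\[
n\Delta(G,0)=\frac1d\int_0^1\sum_e\ln\frac{x(1-x)}{x_e(1-x_e)-E_e}\,\mathrm dp\ge\frac1d\int_0^1\sum_e\big((x_e-x)^2+E_e\big)\,\mathrm dp.
\]
The inequality uses that $\ln(y(1-y))$ has second derivative at most $-8$. We may therefore fix $0<p\le1/\hat g$ with
\begin{equation}\label{choice}
\sum_e\big((x_e-x)^2+E_e\big)\le d\hat g\,n\Delta(G,0).
\end{equation}

Below, $Q$ ranges over paths with at least two edges. If $Q$ has ends $u$ and $v$, put
\[
m(Q)=\av{Q-u}\av{Q-v},\qquad\varrho(Q)=\av Q\av{Q-u-v}/m(Q).
\]
Apply \eqref{hl} after deleting the inner vertices of $Q$. This gives $|\varrho(Q)-1|\le E_Q/m(Q)$. By induction on the length of a path $P$,
\begin{equation}\label{product}
\av P=\frac{\prod_{e\in P}x_e}{\prod_{v\text{ inner}}\av v}\prod_{Q\subseteq P}\varrho(Q).
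\end{equation}

Let $P$ have $j$ edges, where $2\le j\le\hat g$, with probabilities $x_1,\dots,x_j$. Suppose that $\sum_i|x_i-x|\le x/2$. Since $p\le1/\hat g$, there is a constant $\delta=\delta(d)>0$ such that
\[
x_1x_j\prod_{1<i<j}\frac{x_i}{1-x_i}\ge4\delta q^{-j},\qquad
\bigg(\frac{\prod_{i\text{ odd}}x_i}{\prod_{i\text{ even}}(1-x_i)}\bigg)^2\ge4\delta q^{-j}.
\]
Call such a path \emph{good} if also $\sum_{Q\subseteq P}q^{e(Q)}E_Q\le\delta/2$. Subpaths of good paths are good.

We claim that $m(P)\ge\delta q^{-j}$ for good $P$. By induction, the numbers $|\varrho(Q)-1|$ for proper subpaths $Q$ sum to at most $1/2$. So any product of distinct such $\varrho(Q)$ is at least $1/2$. Apply \eqref{product} to the two factors of $m(P)$, and pair the terms $\av v$ along the inner edges of $P$ by \eqref{edge}. The claim then follows from the first inequality above.

In particular, $\prod_{Q\subseteq P}\varrho(Q)\ge1/2$. If $j$ is odd, pair the inner vertices of $P$ along its even edges. The second inequality gives $\av P^2\ge\delta q^{-j}$. It follows that a cycle of $G$ minus an edge is never good: its length $j$ is odd, and it would have $q^jE_P\ge q^j\av P^2\ge\delta$.

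Take a uniform non-backtracking walk with $\hat g$ edges. It begins by going around a cycle with probability
\[
\sum_{k\le\hat g}\frac{2kc_k}{dnq^{k-1}}\ge\eps.
\]
In this event, $\sum|x_e-x|>x/2$ or $\sum q^{e(Q)}E_Q>\delta/2$, with the sums taken along the walk. For each $i$ we have $\sum_{e(Q)=i}E_Q\le\sum_eE_e$. By the Cauchy--Schwarz and Markov inequalities,
\[
\eps=O\Big(\frac{\hat g^2}n\sum_e\big((x_e-x)^2+E_e\big)\Big).
\]
Together with \eqref{choice}, this gives $\eps=O(\hat g^3\Delta(G,0))$.
\end{proof}

\section{Open problems}\label{open}

The factor $\ln^3n$ in part (d) comes only from Proposition~\ref{fill}.

\begin{Prob}
Does every $d$--graph satisfy $|\Delta(G,0)|\le\hat g^A(d-1)^{-\hat g/2}$ for some $A=A(d)$?
\end{Prob}

For bipartite graphs, a power of $\hat g$ separates our two bounds. The work of M.\ Isaev, B.\ D.\ McKay and R.-R.\ Zhang \cite{IMZ} on Eulerian orientations suggests a finer parameter. Let $\tau(G)$ be the number of spanning trees of $G$, and let $\tau_d$ be the limit of $\ln\tau(G)/v(G)$ for connected $d$--regular graphs of growing girth.

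\begin{Prob}
For connected $d$--regular bipartite graphs, is $\Delta(G,0)$ within a constant factor of $\tau_d-\ln\tau(G)/v(G)$?
\end{Prob}

\end{document}
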